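\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathbb{M}}
\newcommand{\Hf}{\mathbf{H}_4}
\newcommand{\THf}{T_{\mathbf{H}_4\textnormal{-free}}}
\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\NSOP}{\mathrm{NSOP}}
\newcommand{\TP}{\mathrm{TP}}

\title[Classifying the $\mathbf{H}_4$-free 3-hypertournament]{A short proof of the classification of the $\mathbf{H}_4$-free 3-hypertournament}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Miguel-G\'omez's theorem that the theory of the countable homogeneous $\mathbf{H}_4$-free 3-hypertournament is $\SOP_3$, $\TP_2$, and $\NSOP_4$. All three properties are deduced from one elementary completion lemma, whose proof is included. The argument for $\NSOP_4$ also applies to the homogeneous hypertournaments recently constructed by Sullivan.
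\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of what is known about the class of $\NSOP_4$ theories, introduced by Shelah in \cite{She96}, comes from examples. The basic one is the generic triangle-free graph. Shelah's result that it is $\NSOP_4$ was extended to structures with free amalgamation by Patel and by Conant (see \cite[\S4]{Con17}): there, four copies of a type can be glued into a cycle by adding no further relations.

A 3-hypertournament must orient every triple, so it does not admit free amalgamation. Nevertheless, Miguel-G\'omez showed that one of Cherlin's homogeneous 3-hypertournaments (see \cite{CHKN21}) has the same classification as the generic triangle-free graph:

\begin{theorem}[\cite{MG25}]\label{thm:main}
Let $\THf$ be the theory of the countable homogeneous $\Hf$-free 3-hypertournament. Then $\THf$ is $\SOP_3$, $\TP_2$, and $\NSOP_4$.
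\end{theorem}

The two proofs that we know of are both in \cite{MG25}. The first builds five configurations: a sequence for $\SOP_3$, a row and an array for $\TP_2$, and two successive extensions for $\NSOP_4$. Each has its own list of orientations, against which the various kinds of four-point subset must be checked. The second keeps the argument for $\SOP_3$, and obtains the other two properties from Mutchnik's work on Conant-independence \cite{Mut22}.

In this note, we replace these verifications with one lemma, which says that copies of $\Hf$ can be removed without disturbing the cliques of a given graph, provided that no clique contains one. We apply it twice. The first application maps every oriented graph without directed 3-cycles into a definable one, and $\SOP_3$ and $\TP_2$ can both be read off from this. The second closes up a 4-cycle and gives $\NSOP_4$ with no case analysis. No independence relation is used, and we do not reprove the results of \cite{MG25} on Conant-independence.

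Several ingredients come from earlier work. The completion lemma is, up to formulation, a case of a result of Kone\v{c}n\'y \cite[Proposition 3.3]{Kon26}, who uses it to prove a Ramsey theorem. Our proof of it takes a few lines, and simply repeats the usual one-point amalgamation step (cf.\ \cite[\S3.1]{MG25}). The definable oriented graph and the fact that it has no directed 3-cycles are from \cite[\S4]{MG25}, and our formula for $\TP_2$ is a shortened version of the one used there. The array and the 4-cycle follow the familiar patterns for the triangle-free graph (cf.\ \cite{Che14}, \cite{Con17}). Our contribution is the reduction of the whole theorem to the completion lemma.

We recall the definitions in \S\ref{sec:prelim}, prove the lemma in \S\ref{sec:basic}, and prove Theorem \ref{thm:main} in \S\ref{sec:proof}. Sullivan has recently constructed continuum many homogeneous hypertournaments in each arity $k\geq 3$, leaving open their position among the dividing lines \cite[\S1.1.2]{Sul26}. In Remark \ref{rem:sullivan}, we observe that our argument shows all of them to be $\NSOP_4$.

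\subsection*{Keywords} Homogeneous hypertournaments, completions, $\NSOP_4$

\section{Conventions and preliminaries}\label{sec:prelim}

Barred letters are finite tuples, and $AB$ abbreviates $A\cup B$. An \textbf{oriented graph} is a directed graph with no loops and no directed 2-cycles.

\subsection{Fra\"iss\'e's Theorem}
Apart from compactness and Ramsey's theorem, we only use the following.

\begin{fact}[{cf.\ \cite[\S\S2.6--2.8 and 2.22]{Cam90}}]\label{fact:fraisse}
Let $\mathcal{C}$ be a non-empty class of finite structures in a finite relational language. Suppose that $\mathcal{C}$ is closed under isomorphisms and substructures and has the amalgamation property, including over the empty structure. Then, up to isomorphism, there is a unique countable homogeneous structure whose age is $\mathcal{C}$, and its theory has quantifier elimination.
\end{fact}

\subsection{Generalised stability theory}

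\begin{definition}
Let $T$ be a complete theory, and work in a monster model of $T$.
\begin{enumerate}
\item[(i)] $T$ is $\mathbf{TP}_2$ if there are a formula $\phi(\bar{x},\bar{y})$ and tuples $(\bar{b}_{i,j})_{i,j\in\omega}$ such that $\{\phi(\bar{x},\bar{b}_{i,\eta(i)}) : i\in\omega\}$ is consistent for each $\eta\in\omega^\omega$, while $\phi(\bar{x},\bar{b}_{i,j})\wedge\phi(\bar{x},\bar{b}_{i,k})$ is inconsistent whenever $j\neq k$.
\item[(ii)] For $n\geq3$, $T$ is $\mathbf{SOP}_n$ if there are a formula $\phi(\bar{x},\bar{y})$ and tuples $(\bar{a}_i)_{i\in\omega}$ such that $\models\phi(\bar{a}_i,\bar{a}_j)$ whenever $i<j$, while $\bigwedge_{i\in\mathbb{Z}/n\mathbb{Z}}\phi(\bar{x}_i,\bar{x}_{i+1})$ is inconsistent. If not, $T$ is $\mathbf{NSOP}_n$.
\end{enumerate}
\end{definition}

It makes no difference whether $\phi$ may have parameters. They can be appended to every tuple, provided that in (ii) we add a conjunct saying that $\bar{x}$ and $\bar{y}$ agree in the new coordinates.

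\section{Basic properties}\label{sec:basic}

\subsection{Definition of $\Hf$}

\begin{definition}
A \textbf{3-hypertournament} is a set in which every three-element subset, or \textbf{triple}, is given one of its two cyclic orientations. We write $R(a,b,c)$ if $a,b,c$ are distinct and their triple is oriented in this cyclic order. The 3-hypertournament $\Hf$ consists of four points satisfying
\[
H(a,b,c,d) := R(a,b,c)\wedge R(a,c,d)\wedge R(a,d,b)\wedge R(b,d,c).
\]
A 3-hypertournament is \textbf{$\Hf$-free} if it contains no copy of $\Hf$.
\end{definition}

The four cyclic triples of $\Hf$ traverse each of the twelve ordered pairs exactly once. Hence, for distinct points $u,v,w,w'$ of any 3-hypertournament,
\begin{equation}\label{eq:pair}
R(u,v,w)\wedge R(u,v,w') \implies \{u,v,w,w'\}\text{ is not a copy of }\Hf. \tag{$*$}
\end{equation}

\subsection{Existence of completions}

\begin{lemma}[{cf.\ \cite[Proposition 3.3]{Kon26}}]\label{lem:completion}
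Let $A$ be a finite 3-hypertournament, and let $G$ be a graph on $A$ whose cliques are all $\Hf$-free. Then there is an $\Hf$-free 3-hypertournament on the same set which agrees with $A$ on every clique of $G$.
\end{lemma}

\begin{proof}
Given distinct non-adjacent points $u,v$, reorient the triples containing both so that $R(u,v,w)$ holds for every other point $w$. By \eqref{eq:pair}, no copy of $\Hf$ now contains both $u$ and $v$. Sets which do not contain both, and in particular cliques, are unchanged. So this step destroys all copies of $\Hf$ through $u$ and $v$, and creates none. Perform it for each non-adjacent pair in turn. Every copy of $\Hf$ in $A$ contains such a pair, so none survives.
\end{proof}

This recovers Cherlin's result that finite $\Hf$-free 3-hypertournaments have strong amalgamation. If $B_1$ and $B_2$ agree on their intersection, orient the remaining triples of $B_1B_2$ arbitrarily, and let $G$ be the union of the complete graphs on $B_1$ and $B_2$.

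So Fact \ref{fact:fraisse} gives the structure in Theorem \ref{thm:main}, and $\THf$ has quantifier elimination. Fix a monster model $\M\models\THf$. It is an $\Hf$-free 3-hypertournament into which every finite one embeds. Therefore:

\begin{corollary}\label{cor:embed}
For $A$ and $G$ as in Lemma \ref{lem:completion}, there is an injection $h\colon A\longrightarrow\M$ whose restriction to each clique of $G$ is an embedding. \qed
\end{corollary}

\section{Proof of $\SOP_3$, $\TP_2$, and $\NSOP_4$}\label{sec:proof}

Fix distinct $e,f\in\M$, and write $x\to y$ for the formula $R(e,x,y)\wedge R(f,y,x)$.

\begin{lemma}\label{lem:digraph}\leavevmode
\begin{enumerate}
\item[(i)] There are no $a,b,c\in\M$ with $a\to b\to c\to a$.
\item[(ii)] Every small oriented graph $D$ without directed 3-cycles has a homomorphism to $(\M,\to)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Such $a,b,c$ would be distinct. If $R(a,c,b)$, then $H(e,a,b,c)$, and if $R(a,b,c)$, then $H(f,a,c,b)$. Both are impossible in $\M$.

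(ii) By compactness, we may assume that $D$ is finite. Give its vertex set any $\Hf$-free structure. Extend this to a 3-hypertournament $A$ on $D\sqcup\{e,f\}$ by putting $R(e,u,v)$ and $R(f,v,u)$ for each arc $(u,v)$ of $D$, and orienting the remaining triples arbitrarily. Let $G$ be the underlying graph of $D$, with $e$ and $f$ joined to every vertex of $D$ but not to each other.

A four-point clique not contained in $D$ consists of a triangle of $D$ and one of $e,f$. The triangle is not a directed cycle, so it has arcs of the form $(u,v)$ and $(u,w)$. Then $R(e,u,v)\wedge R(e,u,w)$ and $R(u,f,v)\wedge R(u,f,w)$, so by \eqref{eq:pair} the clique is not a copy of $\Hf$.

Thus Corollary \ref{cor:embed} gives $h\colon A\longrightarrow\M$. All pairs of distinct points of $\M$ have the same type, so we may assume that $h$ fixes $e$ and $f$. For each arc $(u,v)$, the sets $\{e,u,v\}$ and $\{f,u,v\}$ are cliques, and hence $h(u)\to h(v)$.
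\end{proof}

\begin{proposition}\label{prop:sop3}
$\THf$ is $\SOP_3$ and $\TP_2$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:digraph}, with $D=(\omega,<)$, shows that $x\to y$ witnesses $\SOP_3$.

For $\TP_2$, let $D$ have vertices $a_\eta$, $b_{i,j}$, $c_{i,j}$, for $\eta\in\omega^\omega$ and $i,j\in\omega$, and arcs
\[
(a_\eta,b_{i,\eta(i)}),\qquad (b_{i,j},c_{i,k})\ \text{ for } j\neq k,\qquad (c_{i,\eta(i)},a_\eta).
\]
A directed 3-cycle would have the form $(a_\eta,b_{i,j},c_{i,k})$ with $j\neq k$ and $j=\eta(i)=k$, so there is none. Map $D$ to $\M$ by Lemma \ref{lem:digraph}(ii), keeping the same names for the images, and let
\[
\phi(x;y,z):=(x\to y)\wedge(z\to x).
\]
Then $a_\eta$ realises $\{\phi(x;b_{i,\eta(i)},c_{i,\eta(i)}) : i\in\omega\}$. For $j\neq k$, the conjunction $\phi(x;b_{i,j},c_{i,j})\wedge\phi(x;b_{i,k},c_{i,k})$ implies $x\to b_{i,j}\to c_{i,k}\to x$, so it is inconsistent by Lemma \ref{lem:digraph}(i).
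\end{proof}

\begin{proposition}\label{prop:nsop4}
$\THf$ is $\NSOP_4$.
\end{proposition}

\begin{proof}
Suppose that $\models\phi(\bar{a}_i,\bar{a}_j)$ for all $i<j<\omega$. We must find a 4-cycle for $\phi$. We may assume that $\phi$ has no parameters or quantifiers and, by Ramsey's theorem and compactness, that $(\bar{a}_i)_{i\in\omega}$ is indiscernible. Then the set $A_i$ of entries of $\bar{a}_i$ has the form $CB_i$, where $C$ is the set of values of the constant coordinates, and $C,B_0,B_1,\dots$ are pairwise disjoint.

Let $\sigma$ be the permutation of $A_0A_3$ which exchanges $\bar{a}_0$ and $\bar{a}_3$. Define a 3-hypertournament $A$ on $A_0A_1A_2A_3$ by
\[
A\models R(u,v,w)\iff\M\models R(\sigma u,\sigma v,\sigma w)\qquad\text{for }u,v,w\in A_0A_3,
\]
with all other triples oriented as in $\M$. Since $\sigma$ restricts to isomorphisms between $A_0$ and $A_3$, only triples meeting both $B_0$ and $B_3$ can have changed. So $\bar{a}_0\bar{a}_1$, $\bar{a}_1\bar{a}_2$ and $\bar{a}_2\bar{a}_3$ keep their quantifier-free types, while $\bar{a}_3\bar{a}_0$ acquires the one that $\bar{a}_0\bar{a}_3$ has in $\M$. Hence, for each $i\in\mathbb{Z}/4\mathbb{Z}$, the substructure $A_iA_{i+1}$ of $A$ is $\Hf$-free and satisfies $\phi(\bar{a}_i,\bar{a}_{i+1})$.

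Let $G$ be the complete graph on $A$ with the edges between $B_0$ and $B_2$ and those between $B_1$ and $B_3$ removed. A set is a clique exactly when it misses one of $B_0,B_2$ and one of $B_1,B_3$, that is, when it lies in some $A_iA_{i+1}$. So Corollary \ref{cor:embed} gives a map $h\colon A\longrightarrow\M$ which embeds each $A_iA_{i+1}$. Thus $\M\models\phi(h(\bar{a}_i),h(\bar{a}_{i+1}))$ for all $i\in\mathbb{Z}/4\mathbb{Z}$.
\end{proof}

Propositions \ref{prop:sop3} and \ref{prop:nsop4} together give Theorem \ref{thm:main}.

\begin{remark}\label{rem:sullivan}
Let $k\geq3$. In a $k$-hypertournament, $R$ selects, for each $k$-element set, one of the two orbits of its enumerations under even permutations. Following \cite[Definition 2.1]{Sul26}, call a finite $k$-hypertournament $P$ with more than $k$ points \textbf{pair-cancelling} if, for all distinct $u,v\in P$ and every linear order on $P\setminus\{u,v\}$, the relation $R(\bar{w},u,v)$ holds for some but not all increasing $(k-2)$-tuples $\bar{w}$. For any family $\mathcal{P}$ of these, the finite $\mathcal{P}$-free $k$-hypertournaments have strong amalgamation \cite[Proposition 2.5]{Sul26}.

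The theory of the Fra\"iss\'e limit is always $\NSOP_4$. Indeed, Lemma \ref{lem:completion} holds with $\mathcal{P}$ in place of $\Hf$: fix a linear order on $A$, and at the step for $u,v$ put $R(\bar{w},u,v)$ for all increasing $\bar{w}$ from $A\setminus\{u,v\}$. After this step no pair-cancelling substructure contains both $u$ and $v$, and the rest of the proof is the same. The proof of Proposition \ref{prop:nsop4} then applies with $k$-element sets in place of triples.
\end{remark}

\begin{thebibliography}{CHKN21}

\bibitem[Cam90]{Cam90}
Peter~J. Cameron, \emph{Oligomorphic permutation groups}, London Math. Soc. Lecture Note Ser., vol.~152, Cambridge University Press, 1990.

\bibitem[Che14]{Che14}
Artem Chernikov, \emph{Theories without the tree property of the second kind}, Ann. Pure Appl. Logic \textbf{165} (2014), no.~2, 695--723.

\bibitem[CHKN21]{CHKN21}
Gregory Cherlin, Jan Hubi\v{c}ka, Mat\v{e}j Kone\v{c}n\'y, and Jaroslav Ne\v{s}et\v{r}il, \emph{Ramsey expansions of 3-hypertournaments}, Extended Abstracts EuroComb 2021, Springer, 2021, pp.~696--701.

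\bibitem[Con17]{Con17}
Gabriel Conant, \emph{An axiomatic approach to free amalgamation}, J. Symb. Log. \textbf{82} (2017), no.~2, 648--671.

\bibitem[Kon26]{Kon26}
Mat\v{e}j Kone\v{c}n\'y, \emph{On homogeneous hypertournaments}, arXiv:2611.20784 (2026).

\bibitem[MG25]{MG25}
Alberto Miguel-G\'omez, \emph{Classification properties for some ternary structures}, Model Theory \textbf{4} (2025), no.~3, 203--230. Section numbers refer to arXiv:2404.04381.

\bibitem[Mut22]{Mut22}
Scott Mutchnik, \emph{Conant-independence and generalized free amalgamation}, arXiv:2210.07527 (2022).

\bibitem[She96]{She96}
Saharon Shelah, \emph{Toward classifying unstable theories}, Ann. Pure Appl. Logic \textbf{80} (1996), no.~3, 229--255.

\bibitem[Sul26]{Sul26}
Rob Sullivan, \emph{Ultrahomogeneous hypertournaments}, arXiv:2611.07292 (2026).

\end{thebibliography}

\end{document}
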